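\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corr}[subsection]{Corollary}
\newcommand{\punkt}{\par\medskip\refstepcounter{subsection}%
  \noindent{\bf\thesubsection.\ }}
\newcommand{\defn}{{\bf Definition.\ }}
\newcommand{\rem}{{\bf Remark.\ }}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathfrak G}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{center}
{\Large\bf Trianalytic subvarieties of generalized\\[2mm]
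Kummer varieties and fixed loci}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
Let $K^{[n]}$ be the generalized Kummer variety of a generic
$2$-dimensional complex torus $T$. The main theorem of math.AG/9801038
asserts that $K^{[n]}$ has no proper trianalytic subvarieties of positive
dimension. As its authors later found, this is false for every $n\ge2$.
We recall the counterexample and prove a corrected statement. If $T$
contains no curves and $\End T=\Z$, then the irreducible trianalytic
subvarieties of positive dimension are exactly the positive-dimensional
components of the fixed loci of subgroups of $T[n+1]\rtimes\{\pm1\}$.
\end{minipage}

\tableofcontents

\section{Introduction}

The generalized Kummer variety $K^{[n]}$, introduced by Beauville
\cite{Beau}, parametrizes the subschemes of length $n+1$ and sum zero in a
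$2$-dimensional complex torus $T$. It is a compact hyperk\"ahler manifold,
so it carries a sphere of {\bf induced complex structures}. The subsets
which are closed and analytic for all of them are called {\bf trianalytic}.

The main theorem of Kaledin and Verbitsky \cite{KV1} says that, for $T$
Mumford--Tate generic, an irreducible trianalytic subvariety of $K^{[n]}$
is a point or the whole of $K^{[n]}$. For $n=1$ this holds for dimension
reasons. {\bf For every $n\ge2$ it is false, so it has no proof, simple or
otherwise.} The involution $x\mapsto-x$ preserves the hyperk\"ahler
structure, and its fixed locus has positive dimension. This counterexample
appears in the appendix to \cite{KV2}, where it is credited to
A.~Kuznetsov. We prove it again in Proposition~\ref{counter}.

What can be proved is that, for a very general torus, fixed loci are the
{\em only} exceptions (Theorem~\ref{main}). In particular, the assertion
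of \cite{KV1} then holds for subvarieties of dimension greater than $n+1$.

The closest earlier result is the corrected theorem of \cite{KV2}: a
trianalytic subvariety is birational to the quotient of a torus by a Weyl
group. Ginzburg and Kaledin \cite{GK} restricted the Weyl groups which can
occur to the types $A$, $B$, $C$ (see \cite[\S1.1]{SV}), and Kurnosov
\cite{Kur} excluded tori. Fixed loci in $K^{[n]}$ are studied in
\cite{KMO}. We have not found Theorem~\ref{main} in the literature.

\subsection{Idea of the proof}

A general point of a trianalytic subvariety $X$ is a union of punctual
subschemes of constant shape, whose supports depend linearly on a point of
a torus $A$. This step follows the idea of \cite[\S6]{KV1}.

Since the normalization of $X$ is smooth and symplectic, any locus in $A$
where two supports collide is the mirror of a reflection. Reflections were
brought into this problem in \cite{KV2}. The point here is that {\em every}
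collision gives one. Euclidean geometry then leaves only two patterns of
supports, a simplex and a cross-polytope.

It remains to find the shapes. Trianalyticity is detected by one
intersection number, which does not change when a linear map is applied
to all the shapes. As there are only countably many $X$, the shapes are
defined by powers of the maximal ideal. The intersection number can then
be computed. It has the required value exactly in the equality case of the
Cauchy--Schwarz inequality, and this case is that of a fixed locus. The
plan of using rigidity first and second cohomology afterwards comes from
Verbitsky's paper \cite{Ver} on Hilbert schemes of K3 surfaces. A related
comparison of volumes is made in \cite{Kur}.

No statement of \cite{KV1} or \cite{KV2} is used. We also do without
twistor spaces, the deformation theory of trianalytic subvarieties, and
the classification of reflection groups.

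\section{Definitions and the statement of the results}

\punkt Let $T=U/\Lambda$ with $U=\C^2$. Fix $n\ge2$, and put $N=n+1$ and
$M=K^{[n]}\subset T^{[N]}$. Let $\pi:M\to T^{(N)}$ be the map to the
symmetric power, and let $\LL$ be the line bundle on $M$ with fiber
$\det H^0(\calo_Z)$ at $Z$. For $\alpha\in H^2(T,\R)$, the class
$\sum \mathrm{pr}_i^*\alpha$ on $T^N$ descends to $T^{(N)}$ and pulls back
to a class $\alpha_M$ on $M$. By \cite[\S7]{Beau} we have a decomposition
of Hodge structures
\begin{equation}\label{H2}
H^2(M,\R)=\{\alpha_M\mid\alpha\in H^2(T,\R)\}\oplus\R\,c_1(\LL),
\end{equation}
where $-2c_1(\LL)$ is the class of the exceptional divisor of $\pi$.

Fix any hyperk\"ahler structure $(I,J,K)$ on $M$ such that $I$ is the
standard complex structure. Put
$$
\omega=\omega_I,\qquad\Omega=\omega_J+\sqrt{-1}\,\omega_K,\qquad
\Theta=\Omega\wedge\overline\Omega.
$$
On reduced subschemes $\Omega$ is given by $\sum\mathrm{pr}_i^*\sigma$ for
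a holomorphic $2$-form $\sigma$ on $T$. We scale the metric so that
$\int_T\sigma\wedge\overline\sigma=1$.

The finite group $\G=T[N]\rtimes\{\pm1\}$ of maps $x\mapsto\pm x+t$ with
$Nt=0$ acts on $M$.

\begin{prop}[cf.\ \cite{KV2}]\label{counter}
For any $T$ and any subgroup $G\subset\G$, the components of the fixed
locus $M^G$ are smooth and trianalytic. For $G=\{\pm1\}$, one of them is
neither a point nor $M$.
\end{prop}

\begin{proof}
The group $\G$ preserves $I$ and $\Omega$. By \eqref{H2} it preserves the
class of $\omega$. A K\"ahler class contains only one Ricci-flat metric,
so $\G$ preserves the whole hyperk\"ahler structure. Hence $M^G$ is a
complex submanifold for each induced complex structure.

The involution $-1$ fixes all the reduced subschemes
$\{\pm x_1,\dots,\pm x_k\}$ if $N=2k$, and
$\{0,\pm x_1,\dots,\pm x_k\}$ if $N=2k+1$. Since $N\ge3$, it does not fix
a general point of $M$.
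\end{proof}

This disproves the main theorem of \cite{KV1}. Our result is the converse.

\begin{theorem}\label{main}
Assume that $T$ contains no curves and that $\End T=\Z$. Then every
irreducible trianalytic subvariety $X\subset K^{[n]}$ of positive
dimension is a connected component of the fixed locus of a subgroup of
$\G$. In particular, these subvarieties are smooth and finite in number.
If $X\ne K^{[n]}$, then $\dim X\le n+1$.
\end{theorem}

For all but countably many induced complex structures, every closed
analytic subvariety is trianalytic \cite{VerTrian}. This gives the
following.

\begin{corr}
Let $T$ be as in Theorem~\ref{main}. For all but countably many induced
complex structures on $K^{[n]}$, the irreducible analytic subvarieties are
the points and the components of the fixed loci of subgroups of $\G$.
\end{corr}

\punkt\rem A very general torus satisfies both assumptions. The first
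follows from Mumford--Tate genericity. The second is the genericity of the
lattice in the sense of \cite{KV2}, and it cannot be dropped. Indeed, let
$T$ be the quotient of the quaternions by the Hurwitz order, with a
Mumford--Tate generic complex structure given by left multiplication. Let
$\zeta$ be right multiplication by a unit of order $3$. For a
$\zeta$-invariant K\"ahler class on $K^{[2]}$, the triples
$\{x,\zeta x,\zeta^2x\}$ lie in a proper trianalytic subvariety, by the
argument above. A general such triple has trivial stabilizer in $\G$.

\punkt Besides standard complex geometry, the proof uses four general
results.
\begin{itemize}
\item[(F1)] A closed complex subvariety of a compact hyperk\"ahler
manifold is trianalytic if and only if its tangent spaces at smooth points
are quaternionic subspaces (\cite{VerTrian}; see also \cite[\S1.1]{SV}).
\item[(F2)] The normalization of a trianalytic subvariety is smooth, and
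the pullback of $\Omega$ to it is everywhere non-degenerate
\cite{VerDesing}.
\item[(F3)] On a compact K\"ahler manifold, the effective cycles in a given
homology class form a compact complex space. Hence the union of their
supports is a closed analytic subset \cite{Fuj,Lie}.
\item[(F4)] An irreducible subvariety $Y$ of a complex torus is invariant
under a subtorus $A_0$ such that $Y/A_0$ is projective
\cite[Theorem 10.9]{Ueno}.
\end{itemize}
From now on $T$ is as in Theorem~\ref{main}.

\section{Reduction to linear families of subschemes}

\punkt Having no curves, $T$ is simple. So every subtorus and every
quotient torus of $T^l$ is isogenous to a power of $T$, and has no curves.
By (F4), every irreducible subvariety $A\subset T^l$ is a translate of a
subtorus, and thus has even dimension. In particular, $A$ has no divisors,
and its meromorphic functions are constant. Since $\End T=\Z$, the tangent
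space of $A$ is $V\otimes_\R U$ for a rational subspace $V\subset\R^l$.

\punkt\defn A {\em shape} is a finite subscheme of $U$ supported at $0$. A
{\em configuration} consists of a translate $A\subset T^l$ of a subtorus
of dimension $2k>0$ and of shapes $P_1,\dots,P_l$ of lengths $m_i>0$. We
require that the coordinate maps $f_i:A\to T$ be pairwise distinct, that
$\sum m_i=N$, and that $\sum m_if_i=0$.

Let $A^\circ\subset A$ be the set where the values of the $f_i$ are
distinct. The irreducible components of $A\setminus A^\circ$ are
translates of subtori of codimension $2$, which we call {\em walls}.
Define
$$
\varphi:A^\circ\to M,\qquad
\varphi(a)=\bigsqcup_i\,\bigl(f_i(a)+P_i\bigr).
$$
The {\em variety of the configuration} is the closure of
$\varphi(A^\circ)$.

\punkt\label{ideal} Let $\ZZ_i\subset A\times T$ be the family of
subschemes $f_i(a)+P_i$, let $\ZZ$ be the union of the $\ZZ_i$, and let
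$p$ be the projection to $A$. Translation trivializes each
$p_*\calo_{\ZZ_i}$, so restriction gives a map
$$
p_*\calo_\ZZ\to\bigoplus p_*\calo_{\ZZ_i}=\calo_A^N.
$$
Let $\I\subset\calo_A$ be the ideal of its $N\times N$ minors. The map is
bijective over $A^\circ$ and is not surjective at any point of a wall. So
the zero set of $\I$ is $A\setminus A^\circ$. Choose a smooth modification
$\eta:\wh A\to A$, bijective over $A^\circ$, such that
$\I\calo_{\wh A}=\calo(-D)$ for a divisor $D$.

\begin{lemma}\label{extend}
The map $\varphi$ extends holomorphically to $\wh A$, and there
$\varphi^*\LL=\calo(-D)$. On $A$ itself, it does not extend
holomorphically to any point of a wall.
\end{lemma}

\begin{proof}
Fix $a\in A$ and take disjoint flat balls around the distinct points among
the $f_i(a)$. Consider functions $g_1,\dots,g_N$ which are polynomials of
degree at most $N$ on each ball. Over a neighborhood of $\sum m_i[f_i(a)]$
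in $T^{(N)}$, the sections $g_1\wedge\dots\wedge g_N$ generate $\LL$. They
are the Pl\"ucker coordinates of a closed embedding of the Hilbert scheme
into a projective space over this neighborhood. Their pullbacks by
$\varphi$ are minors which generate $\I$ near $a$. This proves the first
claim.

If $\varphi$ extended to a point $a$ of a wall, one of these minors would
have no zeros on $A^\circ$ near $a$. But it vanishes at $a$, and hence on
a divisor through $a$.
\end{proof}

Thus the variety $X$ of a configuration is analytic and irreducible. As
the map $A\to T^{(N)}$ is finite, $\dim X=\dim\pi(X)=2k$.

\begin{lemma}\label{form}
Let $F_m$ be the projective variety of shapes of length $m$. Let $Y$ be a
connected complex manifold, mapped to $M$ by
$y\mapsto\bigsqcup(f_i(y)+P_i(y))$, where $f_i:Y\to T$ and
$P_i:Y\to F_{m_i}$ are holomorphic. Then $\Omega$ pulls back to
$\sum m_if_i^*\sigma$.
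\end{lemma}

\begin{proof}
Locally $T^{[N]}$ is the symplectic product of the $U^{[m_i]}$. The center
of mass splits $U^{[m]}$ as $U\times U_0^{[m]}$, and its symplectic form
as $m\sigma+\Omega_0$. The closed form $\Omega_0$ has weight $2$ under
dilations, so it is exact by Cartan's formula. An exact holomorphic form
on a projective manifold is zero. Passing to a resolution, we see that
$\Omega_0$ vanishes on the smooth part of every irreducible subvariety of
$F_m\subset U_0^{[m]}$. Apply this to the Zariski closure of $P_i(Y)$.
\end{proof}

\begin{prop}\label{config}
Every irreducible trianalytic subvariety $X\subset M$ of positive
dimension is the variety of a configuration.
\end{prop}

\begin{proof}
Let $m_1,\dots,m_l$ be the multiplicities of the cycle $\pi(Z)$ for a
general $Z\in X$. The analytic set
$\{(a,Z)\in T^l\times X\mid\pi(Z)=\sum m_i[a_i]\}$ is finite over $X$.
Take an irreducible component which maps onto $X$. Let $A$ be its image in
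$T^l$, and let $Y$ be its part over $A^\circ$. Translating each piece of
$Z$ to the origin identifies $Y$ with a closed irreducible subvariety of
$A^\circ\times F$, where $F=\prod F_{m_i}$.

The form $\Omega$ is non-degenerate at a general point of $Y$. By
Lemma~\ref{form}, the proper map $Y\to A^\circ$ is generically finite.
Hence any meromorphic function on $Y$ satisfies a monic equation whose
coefficients are meromorphic on $A^\circ$. These extend to $A$ by Levi's
theorem, so they are constant, and so is the function. Since $F$ is
projective, the map $Y\to F$ is constant.
\end{proof}

\section{Reflections and the two types of configurations}

\begin{prop}\label{types}
Assume that the variety $X$ of a configuration is trianalytic. Then there
are a finite subgroup $H\subset T$, a point $c\in T$ and a non-empty shape
$P$ such that the configuration has one of the following forms.
\begin{itemize}
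\item[\rm(A)] $k\ge2$,
$A\cong\{(x_0,\dots,x_k)\in T^{k+1}\mid\sum x_i=c\}$, and
$$
\varphi(x)=\bigsqcup_{i;\ t\in H}(x_i+t+P).
$$
\item[\rm(B)] $A\cong T^k$, and for some shapes $Q_b$, possibly empty,
$$
\varphi(x)=\bigsqcup_{i;\ t\in H}
\bigl((x_i+t+P)\sqcup(c-x_i+t+P)\bigr)\ \sqcup
\bigsqcup_{b:\ 2b\in c+H}(b+Q_b).
$$
\end{itemize}
Moreover, there are only countably many possibilities for $\pi(X)$.
\end{prop}

The proof occupies this section. Let $W$ be the group of permutations of
the coordinates of $T^l$ which preserve $A$ and the assignment
$i\mapsto P_i$. It acts freely on $A^\circ$. The general fibers of
$\varphi$ are $W$-orbits, because a permutation which sends a general
point of $A$ into $A$ preserves $A$.

\begin{lemma}\label{mirror}
Every wall is fixed pointwise by a non-trivial element of $W$.
\end{lemma}

\begin{proof}
Let $\wh X$ be the normalization of $X$. Inverting $\varphi$ gives a
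bimeromorphic map $\psi$ from $\wh X$ to $A/W$ which commutes with the
maps to $T^{(N)}$. Since $A/W$ is finite over $T^{(N)}$ and $\wh X$ is
normal, $\psi$ is holomorphic.

Over the locus where $W$ acts freely, $A/W$ is smooth, and $\Omega$ is the
pullback of a $2$-form on it by Lemma~\ref{form}. By (F2), $\psi$ is a
local isomorphism over this locus. Being proper and bimeromorphic, it is
an isomorphism there. Thus $\varphi$ extends to every point of $A$ with
trivial stabilizer. By Lemma~\ref{extend}, a wall is covered by the fixed
sets of the non-trivial elements of $W$. It is irreducible, so it lies in
one of them.
\end{proof}

\punkt\label{slopes} Equip $V\subset\R^l$ with the rational quadratic form
$\sum m_iy_i^2$, and use it to identify $V$ with $V^*$. For
$0\ne\beta\in V$ put $\beta^\vee=2\beta/|\beta|^2$, and let
$s_\beta\nu=\nu-(\nu,\beta^\vee)\beta$. An affine map with linear part
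$\lambda\otimes\mathrm{id}:V\otimes U\to U$ is said to have {\em slope}
$\lambda$.

Let $\Phi\subset V$ be the set of slopes $\lambda_i$ of the $f_i$. It
spans $V$, and $\sum m_i\lambda_i=0$, so the differences of slopes also
span $V$. Let $\wt A$ be the universal cover of $A$, and let $S$ be the
set of all lifts $\wt A\to U$ of all the $f_i$. The group $\wt W$ of all
lifts of elements of $W$ permutes $S$, preserving the attached shapes. Its
translations form a lattice $\Gamma\subset V\otimes U$.

Let $f,g\in S$ have slopes $\lambda\ne\mu$. The affine subspace $\{f=g\}$
covers a wall. By Lemma~\ref{mirror} it is fixed by a non-trivial element
of $\wt W$. The linear part of this element comes from an orthogonal map
of $V$, so the element is the reflection
$$
s_{f,g}:a\mapsto a-(\lambda-\mu)^\vee\otimes\bigl(f(a)-g(a)\bigr).
$$
In particular, $s_{\lambda-\mu}$ preserves $\Phi$ and $\Gamma$. Composing
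$s_{f,g}$ with $s_{f+t,g}$, we find that for $t\in U$
\begin{equation}\label{transl}
f+t\in S\quad\Longrightarrow\quad(\lambda-\mu)^\vee\otimes t\in\Gamma.
\end{equation}
This applies to every $t$ in the finitely generated group
$L_\lambda=\lambda(\Gamma)\subset U$. Therefore
$(\nu,(\lambda-\mu)^\vee)L_\lambda\subset L_\nu$ for all $\nu\in\Phi$. A
rational number which maps a non-zero finitely generated subgroup of $U$
into itself is an integer. Hence
\begin{equation}\label{integer}
(\nu,(\lambda-\mu)^\vee)\in\Z\qquad
\text{if $\lambda\neq0$ and $L_\nu=L_\lambda$.}
\end{equation}

\begin{lemma}\label{polytope}
The set $\Phi'=\Phi\setminus\{0\}$ is either the set of vertices of a
regular simplex in $V$ centered at $0$, or the set
$\{\pm v_1,\dots,\pm v_k\}$ for an orthogonal basis of vectors of equal
length.
\end{lemma}

The argument is in the spirit of Problem 1 of the 1999 International
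Mathematical Olympiad, on finite sets which are symmetric in all their
perpendicular bisectors.

\begin{proof}
{\em Lengths.} Let $\lambda,\mu\in\Phi$ with $|\lambda|>|\mu|$, and put
$\beta=\lambda-\mu$. By \eqref{integer},
$$
j=(\lambda,\beta^\vee)=1+(|\lambda|^2-|\mu|^2)/|\beta|^2
$$
is an integer greater than $1$. We have $\lambda-s_\beta\mu=(j-1)\beta$,
so \eqref{integer} for the pair $\lambda,s_\beta\mu$ shows that $j/(j-1)$
is an integer too. Thus $j=2$, which means $(\lambda,\mu)=|\mu|^2$.

The sum of the slopes of maximal length is fixed by all our reflections,
so it is zero. Pairing it with a shorter slope $\mu$ gives $\mu=0$. So the
elements of $\Phi'$ have equal length and sum zero. The reflection
$s_{\lambda-\mu}$ exchanges $\lambda,\mu\in\Phi'$. Hence $W$ is transitive
on $\Phi'$, and $L_\lambda=L$ does not depend on $\lambda\in\Phi'$.

{\em Triangles.} For distinct $\lambda,\mu,\nu\in\Phi'$ and
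$\beta=\lambda-\mu$, the number
$$
j=(\nu,\beta^\vee)=
\bigl(|\nu-\mu|^2-|\nu-\lambda|^2\bigr)/|\lambda-\mu|^2
$$
is now an integer. If $j\ne0$, so is
$(\lambda,(\nu-s_\beta\nu)^\vee)=1/j$. Thus $j\in\{0,\pm1\}$ for every
ordering of the three points. It follows that every triangle in $\Phi'$ is
equilateral or right isosceles.

If all distances in $\Phi'$ are equal, we have a simplex. Otherwise take
$\lambda,\mu\in\Phi'$ at the maximal distance, say $2\rho$. By
transitivity some $\nu\ne\lambda$ in $\Phi'$ is closer to $\lambda$. Then
$\lambda$, $\nu$, $\mu$ and $s_{\lambda-\nu}\mu=\lambda+\mu-\nu$ form a
square. Let $o$ be its center.

Any other $\xi\in\Phi'$ is equidistant from the ends of each diagonal,
since the diagonals have maximal length. So it is equidistant from all
four vertices. The triangle $\xi\lambda\nu$ gives
$|\xi-\lambda|^2\le2\rho^2$, and the triangle $\xi\lambda\mu$ gives the
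opposite inequality. Hence $|\xi-o|=\rho$. Thus $o$, like $0$, is
equidistant from all points of $\Phi'$. These points span $V$ affinely, so
$o=0$. This means that $\mu=-\lambda$ and that all other elements of
$\Phi'$ are orthogonal to $\lambda$. Transitivity finishes the proof.
\end{proof}

\punkt{\em End of the proof of Proposition~\ref{types}.} Applying
$\lambda$ to \eqref{transl} with $\lambda,\mu\in\Phi'$, we see that the
elements of $S$ of slope $\lambda$ form a single coset $f+L$. Hence
$\Lambda\subset L$, and $H=L/\Lambda$ is finite. Also $\wt W$ is
transitive on the non-constant elements of $S$, so they all carry the same
shape $P$.

If $b\in S$ is constant and $f\in S$ is not, then $f\circ s_{f,b}=2b-f$
lies in $S$. A simplex with $k\ge2$ is not centrally symmetric, so in this
case $S$ contains no constants. Choosing one map $x_i$ of each slope gives
(A).

Otherwise $\Phi'=\{\pm v_i\}$. Two elements of $S$ of slopes $\pm v_1$
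have a constant sum $c$. Applying $\wt W$ gives pairs $x_i$, $c-x_i$ in
$S$ of slopes $\pm v_i$. For a constant $b\in S$ we have $2b-x_1\in S$, so
$2b\in c+L$. This gives (B).

Let $h=|H|$, and let $m$ and $q_b$ be the lengths of $P$ and $Q_b$. Then
\begin{equation}\label{length}
N=(k+1)hm\quad\text{in case (A)},\qquad
N=2khm+\textstyle\sum_bq_b\quad\text{in case (B)},
\end{equation}
where $b$ takes $16h$ values. In both cases $\sum m_if_i=0$ implies
$Nc\in H$. So $c$ is a torsion point, which leaves countably many
possibilities for $\pi(X)$. \qed

\section{A numerical criterion of trianalyticity}

\punkt We start with two forms of Wirtinger's inequality. Let $E$ be a
complex subspace of dimension $2k$ in a tangent space of $M$. In suitable
unitary coordinates $\Omega|_E=\sum_{j=1}^kt_j\,dz_j\wedge dw_j$ with
$0\le t_j\le1$, and $E$ is quaternionic exactly when all $t_j=1$. On $E$
we have $\omega^{2k}=(2k)!\,\mathrm{vol}$ and
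$$
\Theta^k=4^kk!^2\prod_jt_j^2\cdot\mathrm{vol},\qquad
2k\,\omega^2\Theta^{k-1}=
4^kk!^2\cdot\frac1k\sum_j\prod_{i\ne j}t_i^2\cdot\mathrm{vol}.
$$
So for an irreducible subvariety $X$ of dimension $2k$,
\begin{equation}\label{wirt}
\int_X\Theta^k\le\frac{4^kk!^2}{(2k)!}\int_X\omega^{2k},\qquad
\int_X\Theta^k\le2k\int_X\omega^2\Theta^{k-1}.
\end{equation}
By (F1), the first inequality is an equality if and only if $X$ is
trianalytic. The same holds for the second, provided that $\Omega$ is
non-degenerate at a general point of $X$.

\begin{lemma}\label{countable}
There are only countably many irreducible trianalytic subvarieties
$X\subset M$ of positive dimension.
\end{lemma}

\begin{proof}
Fix such an $X$ and any induced complex structure. Consider the effective
cycles for this structure which are homologous to $X$. Like $X$, they give
equality in the first inequality \eqref{wirt}, written for this structure.
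So their components are trianalytic, and the set of these cycles is the
same for all induced complex structures. By (F3) the union $Y$ of their
supports is trianalytic, and by (F1) so are its irreducible components.

Proposition~\ref{config} gives $\dim Y=\dim\pi(Y)$. By
Proposition~\ref{types}, $\pi(Y)$ is a countable union of varieties of
dimension $\dim X$. Hence $X$ is one of the finitely many components of
$Y$. Finally, $Y$ depends only on the integral homology class of $X$.
\end{proof}

\punkt Now let $X$ be the variety of an arbitrary configuration. For a
wall $B$, let $e_B$ be the Hilbert--Samuel multiplicity of the restriction
of $\I$ to a transversal surface at a general point of $B$. Let $\Theta_A$
be the constant form on $A$ which equals $\varphi^*\Theta$ on $A^\circ$.
Put
$$
R=k\sum_Be_B\int_B\Theta_A^{k-1}\Big/\int_A\Theta_A^k.
$$

An orthonormal basis of $V$, for the quadratic form of \ref{slopes}, gives
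$U$-valued coordinates $u_1,\dots,u_k$ on $\wt A$. For every constant
$2$-form $\alpha$ on $T$ we have
$$
\alpha_A:=\sum m_if_i^*\alpha=\sum u_j^*\alpha.
$$
In particular, $\varphi^*\Omega=\sigma_A$ is non-degenerate. If $B$ is a
fiber of an affine map $y:A\to T$ of slope $\beta\ne0$, we may assume that
$y=|\beta|u_1+\mathrm{const}$. Fubini's theorem then gives
\begin{equation}\label{fubini}
k\int_B\Theta_A^{k-1}\Big/\int_A\Theta_A^k=|\beta|^4/k.
\end{equation}

\begin{prop}\label{criterion}
The variety $X$ of a configuration is trianalytic if and only if $R=2N$.
\end{prop}

\begin{proof}
By \eqref{H2}, $[\omega]=\alpha_M+\varepsilon c_1(\LL)$ for a constant
$(1,1)$-form $\alpha$. Here $\varepsilon\ne0$, because $\pi$ contracts
curves. By Lemma~\ref{extend}, this class pulls back to
$\eta^*\alpha_A-\varepsilon[D]$ on $\wh A$.

Put $\kappa=\int_T\alpha^2$. Since
$\alpha\wedge\sigma=\alpha\wedge\overline\sigma=0$, the coordinates $u_j$
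give $k\,\alpha_A^2\Theta_A^{k-1}=\kappa\,\Theta_A^k$. Next,
$\eta_*[D]=0$, because the walls have codimension $2$. The class
$\eta_*[D]^2$ is supported on the walls, and restriction to transversal
surfaces shows that it equals $-\sum e_B[B]$. This is the usual expression
of multiplicity as a self-intersection number \cite[\S4.3]{Ful}. The
projection formula now gives
\begin{equation}\label{ratio}
2k\int_X\omega^2\Theta^{k-1}\Big/\int_X\Theta^k=2\kappa-2\varepsilon^2R.
\end{equation}
By \eqref{wirt}, $X$ is trianalytic exactly when this number is $1$. This
happens for one value of $R$, the same for all configurations.

To find the value, take $X=M$. Then $k=n$, and the walls are the
$\binom N2$ diagonals $x_i=x_j$, with $e_B=1$ and $|\beta|^2=2$. By
\eqref{fubini}, $R=4\binom N2/n=2N$.
\end{proof}

\punkt We now compute $R$ for the two types. For shapes $P$ and $Q$, let
$\I(P,Q)\subset\calo_{U,0}$ be the ideal defined as in \ref{ideal} by the
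three families
$$
u+P,\qquad Q,\qquad-u+P\qquad(u\in U).
$$
Near any $a\in A$, the ideal $\I$ is a product of factors, one for each of
the distinct points among the $f_i(a)$. A factor does not change if all
its pieces are translated by the same function of $a$. So at a general
point of a wall, $\I$ is pulled back by a transversal coordinate $u$ from
the ideal in the following table. Here $i<j$ and $t\in H$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&\text{walls}&\text{number}&|\beta|^2&\text{ideal}\\\hline
\text{(A)}&x_i-x_j=t&hk(k+1)/2&2/(hm)&\I(P,\emptyset)^h\\
\text{(B)}&x_i-x_j=t,\ x_i+x_j=c+t&hk(k-1)&1/(hm)&\I(P,\emptyset)^{2h}\\
\text{(B)}&x_i=b&k\text{ for each }b&1/(2hm)&\prod_{t}\I(P,Q_{b+t})
\end{array}
$$
Let $e$ be the multiplicity of $\I(P,\emptyset)$, so that its $j$-th power
has multiplicity $j^2e$. Let $e_b$ be the multiplicity of the ideal in the
last row. By \eqref{fubini},
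\begin{equation}\label{R}
\text{(A)}\quad R=\frac{2h(k+1)e}{m^2},\qquad\quad
\text{(B)}\quad R=\frac{4h(k-1)e}{m^2}+\sum_b\frac{e_b}{4h^2m^2}.
\end{equation}

\section{Proof of the main theorem}

\punkt Let $X\subset M$ be irreducible, trianalytic and of positive
dimension. By Propositions \ref{config} and \ref{types}, it is the variety
of a configuration of type (A) or (B).

For $g\in GL(U)$, keep $A$ and replace every shape by its image under $g$.
Call the resulting variety $X_g$. The ideal $\I(gP,gQ)$ is the image of
$\I(P,Q)$ under $g$, so the multiplicities in \eqref{R} do not change. By
Proposition~\ref{criterion}, all the $X_g$ are trianalytic.

A general point of $X_g$ determines the shapes up to order. By
Lemma~\ref{countable}, each shape therefore has a countable orbit under
the connected group $GL(U)$, so it is invariant. The symmetric powers of
$U^*$ are irreducible, so the ideal of an invariant shape is a power of
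the maximal ideal $\m$ of $0\in U$. Let $\m^r$ and $\m^{s_b}$ be the
ideals of $P$ and $Q_b$, where $r\ge1$ and $s_b\ge0$.

\begin{lemma}\label{cs}
Let $P$ and $Q$ have ideals $\m^r$ and $\m^s$, with $r\ge1$ and $s\ge0$,
so that their lengths are $m=\binom{r+1}2$ and $q=\binom{s+1}2$. Then
$\I(P,Q)=\m^d$, where
$$
d^2\le m^2(m+8q).
$$
Equality holds if and only if $r=1$, and in this case $d=2s+1$.
\end{lemma}

\begin{proof}
The ideal $\I(P,Q)$ is $GL(U)$-invariant, so it is a power $\m^d$. To find
$d$, take coordinates $z,w$ on $U$ and restrict to the line $u=(\tau,0)$.
The map of \ref{ideal} splits into blocks according to the powers of $w$.
Put $r_j=\max(r-j,0)$ and $s_j=\max(s-j,0)$. The block of $w^j$ sends a
polynomial in $z$ to its first $r_j$, $s_j$, $r_j$ Taylor coefficients at
the points $\tau$, $0$, $-\tau$. Its ideal of maximal minors is generated
by a confluent Vandermonde determinant, which is a non-zero constant times
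$\tau^{r_j^2+2r_js_j}$. Thus
$$
d=\sum_{j\ge0}r_j(r_j+2s_j).
$$
The identity
$\binom{a+1}2\binom{b+1}2-\binom a2\binom b2=\frac12ab(a+b)$ gives the
telescoping sums $\sum r_js_j(r_j+s_j)=2mq$ and $\sum r_j^3=m^2$. By the
Cauchy--Schwarz inequality,
$$
d^2\le\sum r_j\cdot\sum r_j(r_j+2s_j)^2=m\,(m^2+8mq).
$$
Equality means that $r_j+2s_j$ is constant for $0\le j<r$. This sequence
is strictly decreasing, so equality means $r=1$.
\end{proof}

\punkt With $s=0$, the lemma says that $e\le m^3$, with equality only for
$r=1$. In case (A), formulas \eqref{R} and \eqref{length} give
$R\le2h(k+1)m=2N$. Since $R=2N$, we get $r=1$.

In case (B), write $\I(P,Q_b)=\m^{d_b}$. Then
$$
e_b=\Bigl(\sum_{t\in H}d_{b+t}\Bigr)^2\le h\sum_{t\in H}d_{b+t}^2.
$$
Summing over the $16h$ values of $b$, we obtain
$$
R\le4h(k-1)m+\sum_b\frac{d_b^2}{4m^2}
\le4h(k-1)m+\sum_b\frac{m+8q_b}4=2N.
$$
Again equality must hold throughout. So $r=1$, and $d_b=2s_b+1$ is
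constant on the cosets of $H$.

We have shown that $P$ is a reduced point and that, in case (B),
$Q_{b+t}=Q_b$ for all $t\in H$.

\punkt Let $G=H$ in case (A), and let $G$ be generated by $H$ and
$x\mapsto c-x$ in case (B). By the above, $G$ fixes every subscheme
$Z\in\varphi(A^\circ)$. A map $x\mapsto\pm x+t$ which fixes a subscheme of
length $N$ and sum zero has $Nt=0$. Hence $G\subset\G$ and $X\subset M^G$.
Since $M^G$ is smooth, it remains to check that its dimension at such a
$Z$ is at most $2k$.

In case (A), the points of $M^G$ near $Z$ are unions of $k+1$ free orbits
with total sum zero. They form a family of dimension $2k$.

In case (B), we compute the $G$-invariant tangent vectors to $T^{[N]}$ at
$Z$. The $k$ free orbits contribute $2k$ dimensions. The tangent space at
the piece $b+Q_b$ is $\Hom(\m^s,\calo/\m^s)$, where $s=s_b$. Its dimension
is $2q_b=s(s+1)$, so it equals its subspace
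$\Hom(\m^s/\m^{s+1},\m^{s-1}/\m^s)$. The element $x\mapsto2b-x$ of $G$
acts on this space by $-1$. So these pieces contribute nothing.

Thus $X$ is a component of $M^G$. Finally, \eqref{length} gives $2k\le N$,
except in case (A) with $h=1$, where $X=M$. This proves
Theorem~\ref{main}. \qed

\punkt\rem The number $R$ also shows where the argument of \cite{KV1}
breaks down. Its last step asserts that translating $A$ does not change
the fundamental class of $X$. Take $n=2$ and the configurations
$\{x,-b-x,b\}$, which are translates of one another. If $3b=0$, there are
$15$ walls with $e_B=1$ and one with $e_B=9$, so $R=6$. If $3b\ne0$, there
are $18$ walls with $e_B=1$, so $R=9/2$. By \eqref{ratio}, the fundamental
classes are different. Only the $81$ surfaces with $3b=0$ are trianalytic.

\end{document}
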